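\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}

\title[Fano hosts of curves and symmetric products]{Fano hosts of dimension $3g-5$ for curves and their symmetric products}
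\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g \geq 3$. Its Fano dimension is the least dimension of a smooth Fano variety whose derived category contains that of $X$. The moduli space of stable rank 2 bundles with fixed odd determinant gives the upper bound $3g-3$. We show that this bound is never attained. More precisely, we construct a smooth Fano variety of dimension $3g-5$ whose derived category contains the derived categories of the first $g-2$ symmetric products of $X$ as semiorthogonal components.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective variety. A \emph{Fano host} of $Y$ is a smooth Fano variety $Z$ together with a fully faithful functor $\D(Y) \to \D(Z)$. Bondal asked whether every $Y$ has one (cf. \cite{BBF}). Kiem, Kim, Lee and Lee constructed Fano hosts of all complete intersections, and they defined the \emph{Fano dimension} of $Y$ to be the least dimension of a Fano host \cite{KKLL}.

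Even for a curve $X$ of genus $g$ this invariant is poorly understood. Kiem and Lee proved that it tends to infinity with $g$, and they bounded it for hyperelliptic curves and for curves of low genus \cite{KL}. For a general curve of large genus the known hosts are moduli spaces. Let $M$ be the moduli space of stable rank 2 bundles on $X$ with a fixed determinant of odd degree. It is a Fano host of $X$ by the work of Narasimhan \cite{Narasimhan1, Narasimhan2} and, for general $X$, of Fonarev and Kuznetsov \cite{FK}. Lee and Narasimhan showed that $M$ is also a host of the second symmetric product when $X$ is non-hyperelliptic and $g \geq 16$ \cite{LN}. Tevelev and Torres proved this for every symmetric product $X_k$ with $k \leq g-1$ and every $X$ \cite{TT}; see also \cite{Tevelev, XY}. Thus all these varieties have Fano dimension at most $\dim M=3g-3$. To our knowledge no smaller bound has been given for a general curve of large genus, and this leaves the following question.

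\begin{ques}\label{question}
Is $M$ a Fano host of least dimension for a general curve of large genus?
\end{ques}

We show that the answer is negative for every curve of genus at least 3.

\begin{theo}\label{main}
Let $X$ be any smooth projective curve of genus $g \geq 3$. There is a smooth Fano variety $Z$ of dimension $3g-5$ such that $\D(X_k)$ embeds into $\D(Z)$ for every $1 \leq k \leq g-2$. In particular $X, X_2, \dots, X_{g-2}$ have Fano dimension at most $3g-5$.
\end{theo}

The variety $Z$ lies in $M$. Since $M$ has index 2, a Fano complete intersection of divisors in $M$ has codimension at most 1. We use instead the restriction $E_p$ of the normalized Poincar\'e bundle to $\{p\} \times M$. It has rank 2, and its determinant is only the ample generator $\theta$ of $\Pic M$.

\begin{prop}\label{host}
Let $p \in X$. The zero locus $Z$ of a general section of $E_p$ is a smooth connected variety of dimension $3g-5$, and $\omega_Z \cong \theta^{-1}|_Z$.
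\end{prop}

We compare $\D(M)$ and $\D(Z)$ through the Koszul complex, as one does for linear sections of a variety with a Lefschetz decomposition \cite{Kuznetsov}. The following vanishing is what is needed.

\begin{theo}\label{vanishing}
Let $a \in \{1,2,3\}$ and let $0 \leq m \leq 2g-3$ with $m \equiv a \pmod 2$. For any points $x_1,\dots,x_m \in X$, repetitions allowed, and for every $i$ we have
$$ \rH^i(M, E_{x_1} \otimes \cdots \otimes E_{x_m} \otimes \theta^{-(m+a)/2})=0. $$
\end{theo}

We claim no novelty for the method behind Theorem \ref{vanishing}. Cases with $m=2$ and $m=3$ appear in \cite[Section 6]{LN}, and closely related vanishing theorems are in \cite{TT, XY}. Our proof uses the Hecke correspondence, as in \cite{Narasimhan1, LN}, to recover a case of Teleman's vanishing theorem on the stack of all bundles \cite{Teleman1}. It then passes to $M$ by the weight argument of \cite{Teleman2, HL}. This way of passing from the stack to the moduli space was used in \cite{XY, LM}. We give the proof in full because the precise range of $m$ matters.

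The copies of the categories $\D(X_k)$ in $\D(Z)$ can be chosen to be semiorthogonal.

\begin{theo}\label{sod}
There is a semiorthogonal decomposition $\D(Z)=\langle \cA_0, \cA_1, \cR \rangle$ in which $\cA_e$ has a semiorthogonal decomposition with one component $\D(X_k)$ for each $0 \leq k \leq g-2$ such that $k \equiv e \pmod 2$.
\end{theo}

\begin{rema}
Theorem \ref{main} answers Question \ref{question}, but it does not determine the Fano dimension of a general curve. It lowers the known bound by 2 only. We do not know whether $3g-5$ is optimal for large $g$, or whether the coefficient 3 can be lowered.
\end{rema}

\bigskip

\noindent
\textbf{Conventions}.
The ground field is $\CC$, and $\D(Y)$ is the bounded derived category of coherent sheaves on $Y$. Projective bundles parametrize rank one quotients. Throughout, $X$ is a smooth projective curve of genus $g \geq 3$, $X_k$ is its $k$-th symmetric product, $X_0$ is a point, and $L$ is the fixed determinant of odd degree. We use that $M$ is smooth and projective with $\Pic M=\ZZ\theta$ and $\omega_M \cong \theta^{-2}$ \cite{Ramanan}. The Poincar\'e bundle $E$ on $X \times M$ is normalized by $\det E_x \cong \theta$. We omit tensor factors that are fixed one-dimensional vector spaces.

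\bigskip

\section{Construction of the host}

\subsection{The stack of bundles}

For a line bundle $\Lambda$ on $X$, let $\cB_\Lambda$ be the stack of rank 2 bundles $V$ on $X$ with an isomorphism $\det V \cong \Lambda$. It is smooth. Let $\cV$ be the universal bundle on $X \times \cB_\Lambda$ and put
$$ \cL=\det R\Gamma(X,\cV)^{-1}. $$
The line bundle $\det \cV_x$ is trivial for each $x \in X$. Hence $\cV_x^* \cong \cV_x$, and twisting by one point at a time gives
\begin{equation}\label{twist}
\det R\Gamma(X,\cV \otimes \eta)^{-1} \cong \cL
\end{equation}
for every line bundle $\eta$ on $X$.

The open substack $\cB^s_L \subset \cB_L$ of stable bundles is a $\mu_2$-gerbe $q : \cB^s_L \to M$. The functor $q^*$ identifies vector bundles on $M$ with vector bundles on $\cB_L^s$ on which $\mu_2$ acts trivially, and it preserves cohomology.

\begin{lemm}\label{descent}
We have $q^*\theta \cong \cL^2$ and $(1 \times q)^*E \cong \cV \otimes \cL$ over $\cB^s_L$.
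\end{lemm}
\begin{proof}
By \cite{DN} we have $q^*\theta \cong \det R\Gamma(X,\cV \otimes W)^{-1}$, where $W$ is a rank 2 bundle with $\chi(V \otimes W)=0$ for $V \in M$. Since $W$ is an extension of two line bundles, the first claim follows from \eqref{twist}.

The element $-1 \in \mu_2$ acts by $-1$ on $\cV$. It also acts by $-1$ on $\cL$, because $\chi(V)$ is odd. So $\cV \otimes \cL$ descends to a Poincar\'e bundle on $X \times M$, and its determinant along $\{x\} \times M$ is $\theta$. Two Poincar\'e bundles differ by a line bundle on $M$, and $\Pic M$ has no torsion. Thus this bundle is $E$.
\end{proof}

For a list $\mathbf{x}=(x_1,\dots,x_m)$ of points of $X$ and an integer $a$ we put
$$ \cG_\Lambda(\mathbf{x};a)=\cV_{x_1} \otimes \cdots \otimes \cV_{x_m} \otimes \cL^{-a} $$
on $\cB_\Lambda$. When $a \equiv m \pmod 2$ we also put
$$ T(\mathbf{x};a)=E_{x_1} \otimes \cdots \otimes E_{x_m} \otimes \theta^{-(m+a)/2} $$
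on $M$. By Lemma \ref{descent}, $q^*T(\mathbf{x};a)$ is the restriction of $\cG_L(\mathbf{x};a)$ to $\cB_L^s$. Since $E_x^* \cong E_x \otimes \theta^{-1}$, we have the following rules.
\begin{equation}\label{rules}
\begin{gathered}
T(\mathbf{x};a) \otimes T(\mathbf{y};b) \cong T(\mathbf{x},\mathbf{y};a+b), \qquad T(\mathbf{x};a)^* \cong T(\mathbf{x};-a), \\
E_p^* \cong T(p;1), \qquad \theta^{-1} \cong T(\emptyset;2), \qquad \omega_M \cong T(\emptyset;4).
\end{gathered}
\end{equation}

\subsection{Hecke transforms}

Fix $w \in X$ and put $\Lambda'=\Lambda(-w)$. We write $\cV'$ and $\cL'$ for the universal bundle and the determinant line bundle of $\cB_{\Lambda'}$. Let $\pi : \cP=\PP \cV_w \to \cB_\Lambda$ be the projective bundle, with universal quotient $\cO_\pi(1)$. Define $\cK$ on $X \times \cP$ by the exact sequence
\begin{equation}\label{hecke}
0 \to \cK \to (1 \times \pi)^*\cV \to \cO_w \boxtimes \cO_\pi(1) \to 0.
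\end{equation}
Then $\cK$ is a family of bundles with determinant $\Lambda'$, so it defines a morphism $\rho : \cP \to \cB_{\Lambda'}$.

\begin{lemm}\label{heckelemma}
The morphism $\rho$ identifies $\cP$ with $\PP \cV'_w$. We have $\omega_\rho \cong \cO_\rho(-2)$ and
$$ \rho^*\cL' \cong \pi^*\cL \otimes \cO_\pi(1), \qquad \pi^*\cL \cong \rho^*\cL' \otimes \cO_\rho(1). $$
For $x \neq w$ we have $\pi^*\cV_x \cong \rho^*\cV'_x$.
\end{lemm}
\begin{proof}
The kernel of $\pi^*\cV_w \to \cO_\pi(1)$ is $\cO_\pi(-1)$, because $\det \cV_w$ is trivial. So there is an exact sequence
$$ 0 \to (1 \times \pi)^*\cV(-w) \to \cK \to \cO_w \boxtimes \cO_\pi(-1) \to 0. $$
Conversely, start with a bundle $V'$ of determinant $\Lambda'$ and a rank one quotient $\ell$ of $V'_w$. Then $V=\ker(V' \to \ell)(w)$ has determinant $\Lambda$ and contains $V'$ with colength one. The two constructions work in families and are inverse to each other. This proves the first claim and shows that $\cO_\rho(1) \cong \cO_\pi(-1)$.

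The formula for $\omega_\rho$ holds because $\det \cV'_w$ is trivial. The formulas for $\cL$ and $\cL'$ follow by taking determinants of cohomology in \eqref{hecke}. The last claim follows by restricting \eqref{hecke} to $\{x\} \times \cP$.
\end{proof}

\subsection{Zero loci}

The next fact is known (cf. \cite{Narasimhan1}). We include the short argument.

\begin{lemm}\label{generated}
For every $p \in X$ the bundle $E_p$ is globally generated.
\end{lemm}
\begin{proof}
Take $\Lambda=L$ and $w=p$. Let $V$ be stable and let $\lambda : V_p \to \CC$ be nonzero. It suffices to find a section of $\cV_p \otimes \cL$ whose value at $V$ is not killed by $\lambda$. This is the same as a section of $\pi^*\cL \otimes \cO_\pi(1) \cong \rho^*\cL'$ which does not vanish at $(V,\lambda)$.

Let $V'=\rho(V,\lambda)$. A line subbundle of $V'$ is a subsheaf of $V$, so its degree is at most $(\deg L-1)/2$. Hence $V'$ is semistable of even degree. By Raynaud's theorem \cite{Raynaud}, every semistable rank 2 bundle of even degree has a twist by a line bundle with no cohomology. Choose $\eta$ with $\rH^0(V' \otimes \eta)=\rH^1(V' \otimes \eta)=0$.

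The complex $R\Gamma(X,\cV' \otimes \eta)$ on $\cB_{L(-p)}$ is locally a map between two vector bundles of the same rank. By \eqref{twist} its determinant is a section of $\cL'$, and this section is nonzero at $V'$. Its pullback under $\rho$ is the required section.
\end{proof}

From now on we fix $p \in X$ and a general section of $E_p$, and $\iota : Z \to M$ is the inclusion of its zero locus. By Lemma \ref{generated} and Bertini's theorem, $Z$ is either empty or smooth of pure codimension 2. Adjunction gives
\begin{equation}\label{adjunction}
\omega_Z \cong \iota^*(\omega_M \otimes \det E_p) \cong \iota^*\theta^{-1},
\end{equation}
and we have the Koszul resolution
\begin{equation}\label{koszul}
0 \to \theta^{-1} \to E_p^* \to \cO_M \to \iota_*\cO_Z \to 0.
\end{equation}
We prove in the next section that $Z$ is nonempty and connected.

\bigskip

\section{Cohomology groups}

In this section we prove Theorem \ref{vanishing}. We first work on the stack of all bundles and then remove the unstable strata one by one.

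\subsection{Cohomology on the stack}

\begin{prop}\label{stack}
Let $a \in \{1,2\}$. Then $\rH^i(\cB_\Lambda,\cG_\Lambda(\mathbf{x};a))=0$ for every $\Lambda$, every list $\mathbf{x}$ and every $i$.
\end{prop}
\begin{proof}
Choose a point $w$ which does not occur in $\mathbf{x}$. Lemma \ref{heckelemma} gives
$$ \pi^*\cG_\Lambda(\mathbf{x};a) \cong \rho^*\cG_{\Lambda'}(\mathbf{x};a) \otimes \cO_\rho(-a). $$
Since $R\pi_*\cO_{\cP} \cong \cO$, the projection formula yields
$$ \rH^i(\cB_\Lambda,\cG_\Lambda(\mathbf{x};a)) \cong \rH^i(\cB_{\Lambda'},\cG_{\Lambda'}(\mathbf{x};a) \otimes R\rho_*\cO_\rho(-a)). $$
For $a=1$ we have $R\rho_*\cO_\rho(-1)=0$, which proves the claim. For $a=2$ we have $R\rho_*\cO_\rho(-2) \cong R\rho_*\omega_\rho \cong \cO[-1]$, so that
$$ \rH^i(\cB_\Lambda,\cG_\Lambda(\mathbf{x};2)) \cong \rH^{i-1}(\cB_{\Lambda(-w)},\cG_{\Lambda(-w)}(\mathbf{x};2)). $$
This holds for every $\Lambda$. After $i+1$ applications we reach a cohomology group of a sheaf in degree $-1$, which is zero.
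\end{proof}

\subsection{The unstable strata}

We recall the Harder--Narasimhan stratification of $\cB_L$ (cf. \cite{AB}). For an odd integer $\delta>0$, let $\cS_\delta$ be the stack of extensions
$$ 0 \to A \to V \to B \to 0, \qquad B=L \otimes A^{-1}, \qquad \deg A-\deg B=\delta. $$
It is a smooth locally closed substack of $\cB_L$, and these substacks partition the complement of $\cB_L^s$. The union $\cB^{\leq \delta}$ of $\cB_L^s$ and the strata $\cS_{\delta'}$ with $\delta' \leq \delta$ is open and quasi-compact, and $\cS_\delta$ is closed in it. The normal bundle $N$ of $\cS_\delta$ has fiber $\rH^1(X,A^{-1} \otimes B)$. Its rank is $c=g-1+\delta$.

Let $\cJ$ be the stack of line bundles of degree $(\deg L+\delta)/2$ on $X$, and let $\sigma : \cS_\delta \to \cJ$ send an extension to $A$. The scalar automorphisms of $A$ give every quasi-coherent sheaf on $\cJ$ a decomposition into weights. We choose the sign so that $A_x$ has weight $1$. A sheaf with no summand of weight $0$ has no cohomology.

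\begin{lemm}\label{negative}
If $W$ is a vector bundle on $\cJ$ all of whose weights are negative, then $\rH^i(\cS_\delta,\sigma^*W)=0$ for every $i$.
\end{lemm}
\begin{proof}
Represent $R\Gamma(X,B^{-1} \otimes A)$ by a complex $K^0 \to K^1$ of vector bundles of weight $2$ on $\cJ$. Then $\cS_\delta$ is the quotient of the total space of $K^1$ by the vector group $K^0$. Hence $R\sigma_*\cO$ is computed by a complex with terms $\Sym(K^{1})^* \otimes \bigwedge^j (K^{0})^*$, and all their weights are at most $0$. So $W \otimes R\sigma_*\cO$ has only negative weights.
\end{proof}

\begin{prop}\label{restriction}
Let $a \in \{1,2\}$, let $\mathbf{x}$ have length $m \leq 2g-3$ and put $\cG=\cG_L(\mathbf{x};a)$. Then the restriction map $\rH^i(\cB_L,\cG) \to \rH^i(\cB_L^s,\cG)$ is an isomorphism for every $i$.
\end{prop}
\begin{proof}
The codimension of the complement of $\cB^{\leq \delta}$ in the smooth stack $\cB_L$ tends to infinity with $\delta$. So for fixed $i$ we have $\rH^i(\cB_L,\cG) \cong \rH^i(\cB^{\leq \delta},\cG)$ when $\delta$ is large. It is therefore enough to show that all local cohomology groups $\rH^j_{\cS_\delta}(\cB^{\leq \delta},\cG)$ vanish.

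The local cohomology sheaves of $\cG$ along $\cS_\delta$ are zero except in degree $c$. The one in degree $c$ has an exhaustive increasing filtration with graded pieces
$$ \cG|_{\cS_\delta} \otimes \det N \otimes \Sym^n N, \qquad n \geq 0. $$
Cohomology on $\cB^{\leq \delta}$ commutes with filtered colimits, so it suffices to show that these pieces have no cohomology.

On $\cS_\delta$ the bundle $\cV_x$ is an extension of $B_x$ by $A_x$, which have weights $-1$ and $1$. The line bundle $\cL$ is the pullback of a line bundle on $\cJ$ of weight $-\chi(A)+\chi(B)=-\delta$. The bundle $N$ is the pullback of a bundle of weight $-2$. Thus each graded piece above has a finite filtration by bundles $\sigma^*W$, where the weights of $W$ are at most
$$ m+a\delta-2(g-1+\delta) = (m-2g+2)-(2-a)\delta \leq -1. $$
Lemma \ref{negative} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
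The bundle in the statement is $T(\mathbf{x};a)$. For $a=1$ and $a=2$, Propositions \ref{restriction} and \ref{stack} give
$$ \rH^i(M,T(\mathbf{x};a)) \cong \rH^i(\cB_L^s,\cG_L(\mathbf{x};a)) \cong \rH^i(\cB_L,\cG_L(\mathbf{x};a))=0. $$
By \eqref{rules} we have $T(\mathbf{x};3)^* \otimes \omega_M \cong T(\mathbf{x};1)$. So the case $a=3$ follows from the case $a=1$ by Serre duality.
\end{proof}

\subsection{Cohomology on $Z$ and its consequences}

\begin{coro}\label{onZ}
Let $\mathbf{x}$ be a list of $m \leq 2g-4$ points of $X$. \\
(1) If $m$ is even, then $\rH^i(M,T(\mathbf{x};0)) \to \rH^i(Z,\iota^*T(\mathbf{x};0))$ is an isomorphism for every $i$. \\
(2) If $m$ is odd, then $\rH^i(Z,\iota^*T(\mathbf{x};1))=0$ for every $i$.
\end{coro}
\begin{proof}
Let $a=0$ in case (1) and $a=1$ in case (2). We tensor \eqref{koszul} with $T(\mathbf{x};a)$ and use \eqref{rules} to obtain the exact sequence
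$$ 0 \to T(\mathbf{x};a+2) \to T(\mathbf{x},p;a+1) \to T(\mathbf{x};a) \to \iota_*\iota^*T(\mathbf{x};a) \to 0. $$
Every list in it has length at most $2g-3$. By Theorem \ref{vanishing} the first two terms have no cohomology. When $a=1$ the same is true of the third term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{host}]
Corollary \ref{onZ}(1) with $m=0$ gives $\rH^0(Z,\cO_Z)=\CC$. Hence $Z$ is nonempty and connected. We have already seen that it is smooth of codimension 2 in $M$, and its canonical bundle is given by \eqref{adjunction}.
\end{proof}

In particular $Z$ is a smooth Fano variety of dimension $3g-5$.

\bigskip

\section{Proof of the embedding of $\D(X_k)$ into $\D(Z)$}

Let $\tau : X^k \times M \to X_k \times M$ be the quotient map. Let $E^{(k)}$ be the tensor product of the pullbacks of $E$ under the $k$ projections $X^k \times M \to X \times M$. It is an $S_k$-equivariant bundle. For a character $\epsilon$ of $S_k$ we consider the sheaf
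$$ (\tau_*E^{(k)} \otimes \epsilon)^{S_k} $$
on $X_k \times M$. It is a vector bundle because $\tau$ is finite and flat. We use the following part of the semiorthogonal decomposition of $\D(M)$.

\begin{theo}[\cite{TT, Tevelev}]\label{known}
For each $0 \leq k \leq g-2$ there is a character $\epsilon_k$ of $S_k$ such that the bundles
$$ F_k=(\tau_*E^{(k)} \otimes \epsilon_k)^{S_k} \otimes \theta^{-\lfloor k/2 \rfloor} $$
have the following properties. \\
(1) The Fourier--Mukai functor $\Phi_k : \D(X_k) \to \D(M)$ with kernel $F_k$ is fully faithful. \\
(2) The images of the functors $\Phi_k$, for $k$ of a fixed parity, are semiorthogonal in a suitable order.
\end{theo}

For $D \in X_k$ let $F_{k,D}=\Phi_k(\CC(D))$ be the restriction of $F_k$ to $\{D\} \times M$. Let $e(k) \in \{0,1\}$ be the parity of $k$.

\begin{lemm}\label{fibers}
Let $D=x_1+\cdots+x_k$ and $\mathbf{x}=(x_1,\dots,x_k)$. Then $F_{k,D}$ is a direct summand of an iterated extension of copies of $T(\mathbf{x};-e(k))$.
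\end{lemm}
\begin{proof}
Let $\Gamma \subset X^k$ be the scheme-theoretic fiber over $D$. By base change, $F_{k,D} \otimes \theta^{\lfloor k/2 \rfloor}$ is a direct summand of the pushforward to $M$ of $E^{(k)}|_{\Gamma \times M}$. The sheaf $\cO_\Gamma$ has a composition series whose factors are structure sheaves of points of $X^k$, and these points are permutations of $\mathbf{x}$. So the pushforward is an iterated extension of copies of $E_{x_1} \otimes \cdots \otimes E_{x_k}$. It remains to note that $\lfloor k/2 \rfloor=(k-e(k))/2$.
\end{proof}

\begin{prop}\label{ext}
Let $0 \leq k,l \leq g-2$, $D \in X_k$ and $D' \in X_l$. \\
(1) If $k \equiv l \pmod 2$, then the restriction map
$$ \Ext^i_M(F_{l,D'},F_{k,D}) \to \Ext^i_Z(\iota^*F_{l,D'},\iota^*F_{k,D}) $$
is an isomorphism for every $i$. \\
(2) If $l$ is odd and $k$ is even, then $\Ext^i_Z(\iota^*F_{l,D'},\iota^*F_{k,D})=0$ for every $i$.
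\end{prop}
\begin{proof}
Let $\mathbf{z}$ list the points of $D+D'$ with multiplicity. Its length is $k+l \leq 2g-4$. By Lemma \ref{fibers} and \eqref{rules}, the bundle $F_{l,D'}^* \otimes F_{k,D}$ is a direct summand of an iterated extension of copies of $T(\mathbf{z};e(l)-e(k))$. Both conclusions of Corollary \ref{onZ} pass to extensions and to direct summands. In case (1) we have $e(l)-e(k)=0$ and we use Corollary \ref{onZ}(1). In case (2) we have $e(l)-e(k)=1$ and we use Corollary \ref{onZ}(2).
\end{proof}

Let $\Psi_k=L\iota^* \circ \Phi_k : \D(X_k) \to \D(Z)$. It is the Fourier--Mukai functor whose kernel is the restriction of $F_k$ to $X_k \times Z$.

\begin{theo}\label{embedding}
The functor $\Psi_k$ is fully faithful for $0 \leq k \leq g-2$.
\end{theo}
\begin{proof}
We apply the criterion of Bondal and Orlov \cite{BO}. A Fourier--Mukai functor from $\D(X_k)$ to the derived category of a smooth projective variety is fully faithful if and only if the images $P_D$ of the skyscraper sheaves $\CC(D)$ satisfy the following conditions.
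\begin{enumerate}
\item $\Ext^0(P_D,P_D)=\CC$.
\item $\Ext^i(P_D,P_D)=0$ for $i<0$ and for $i>k$.
\item $\Ext^i(P_{D'},P_D)=0$ for every $i$ when $D \neq D'$.
\end{enumerate}
By Theorem \ref{known}(1), the bundles $F_{k,D}$ on $M$ satisfy these conditions. By Proposition \ref{ext}(1), so do the bundles $\iota^*F_{k,D}=\Psi_k(\CC(D))$ on $Z$.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{host} and Theorem \ref{embedding}. For the curve itself, that is for $k=1$, the only part of Theorem \ref{known} that we used is the embedding of $\D(X)$ into $\D(M)$ given by the Poincar\'e bundle.

\bigskip

\section{Semiorthogonal decomposition}

In this section we prove Theorem \ref{sod}. Semiorthogonality can be tested on skyscraper sheaves, by the following standard lemma.

\begin{lemm}\label{points}
Suppose that $\Ext^i_Z(\iota^*F_{l,D'},\iota^*F_{k,D})=0$ for all $i$, all $D \in X_k$ and all $D' \in X_l$. Then there is no nonzero morphism from an object of $\Psi_l(\D(X_l))$ to an object of $\Psi_k(\D(X_k))$.
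\end{lemm}
\begin{proof}
Let $\Psi_l^R$ be the right adjoint of $\Psi_l$. By assumption, no shift of a skyscraper sheaf has a nonzero morphism to $\Psi_l^R\Psi_k(\CC(D))$. So this object is zero for every $D$. It is the derived restriction to $\{D\} \times X_l$ of the kernel of the Fourier--Mukai functor $\Psi_l^R\Psi_k$. Hence that kernel is zero, and $\Psi_l^R\Psi_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sod}]
By Theorem \ref{embedding}, each $\Psi_k(\D(X_k))$ with $0 \leq k \leq g-2$ is an admissible subcategory of $\D(Z)$. Let $\cA_e$ be the triangulated subcategory generated by those with $k \equiv e \pmod 2$.

For a fixed parity these subcategories are semiorthogonal, in the same order as on $M$. This follows from Theorem \ref{known}(2), Proposition \ref{ext}(1) and Lemma \ref{points}. By Proposition \ref{ext}(2) and Lemma \ref{points}, there is no nonzero morphism from $\cA_1$ to $\cA_0$. Therefore $\langle \cA_0,\cA_1 \rangle$ is an admissible subcategory of $\D(Z)$, and we take $\cR$ to be its left orthogonal.
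\end{proof}

\bigskip

\end{document}
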